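\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{strat}[thm]{Strategy}
\newtheorem{quest}[thm]{Question}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{The Order of the Deficit in Odd Cycle Saturation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $\cF$-saturation game, Max and Mini take turns adding edges to an empty graph on $n$ vertices without creating a member of $\cF$, until no edge can be added. Max wants the final graph to have many edges and Mini wants it to have few, and $\sat_g(\cF;n)$ denotes the outcome under optimal play.

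Let $\cC_{2k+1}=\{C_3,C_5,\ldots,C_{2k+1}\}$. Spiro proved that for fixed $k\ge 4$ and large $n$, the deficit $\frac14n^2-\sat_g(\cC_{2k+1};n)$ is at least of order $n^2/k^4$ and at most of order $n^2/k^2$. We show that the deficit is $\Theta(n^2/k^4)$, uniformly for all $k\ge 2$ and $n\ge 3(k+2)^2$. For large $k$ our two bounds on the deficit differ by a factor of $\frac94+o(1)$. The cases $k=2,3$ complete the proof of Spiro's conjecture that $\sat_g(\cC_{2k+1};n)\le(\frac14-c_k)n^2+o(n^2)$ with $c_k>0$ for every $k$.
\end{abstract}
\maketitle

\section{Introduction}

In Hajnal's triangle-free game, two players build a graph on $n$ vertices one edge at a time, and whoever is first unable to move without forming a triangle loses. F\"uredi, Reimer, and Seress \cite{furedi} asked how long this game lasts if one player wants it to be long and the other wants it to be short.

The same question makes sense for any family of graphs $\cF$. In the \emph{$\cF$-saturation game}, Max and Mini take turns adding an edge to an initially empty $n$-vertex graph, and a move is legal if the resulting graph has no subgraph in $\cF$. Play stops when there is no legal move. Max tries to maximize the final number of edges and Mini tries to minimize it, and we write $\sat_g(\cF;n)$ for this number under optimal play. We let Max move first. The small changes needed when Mini starts are given in Section~\ref{S-Con}.

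The original game is still poorly understood. Pra\l{}at and Verstra\"ete \cite{pralat} recently showed that $\sat_g(\{C_3\};n)=\Omega(n(\log n)^2/\log\log n)$, improving on \cite{furedi}, while Bir\'o, Horn, and Wildstrom \cite{horn} proved $\sat_g(\{C_3\};n)\le\frac{26}{121}n^2+o(n^2)$. If instead every odd cycle is forbidden, then Carraher, Kinnersley, Reiniger, and West \cite{west} showed that Max can obtain $\floor{\frac14n^2}$ edges, which is the most that Mantel's theorem allows. Other families of cycles are treated in \cite{english}, and other graph properties in \cite{hefetz}.

Spiro \cite{spiro} studied the families $\cC_{2k+1}:=\{C_3,C_5,\ldots,C_{2k+1}\}$, which lie between these two extremes. His main theorem states that for $k\ge4$,
\begin{equation}\label{E-Spiro}
\left(\frac14-\frac1{4k^2}\right)n^2+o(n^2)\le \sat_g(\cC_{2k+1};n)\le\left(\frac14-\frac1{20^6k^4}\right)n^2+o(n^2).
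\end{equation}
He also proved a lower bound of $\frac6{25}n^2+o(n^2)$ for all $k\ge2$. As far as we know, none of these bounds has since been improved.

\subsection{Main Results}\leavevmode

We determine the correct power of $k$ in \eqref{E-Spiro}.

\begin{thm}\label{T-Main}
For $k\ge3$,
\[
\left(\frac14-\frac{9}{64(k-2)^4}\right)n^2-O(n)\le\sat_g(\cC_{2k+1};n)\le\left(\frac14-\frac1{16(k+2)^4}\right)n^2+O(n),
\]
where the implied constants are absolute. The upper bound also holds for $k=2$.
\end{thm}

For every $k\ge4$, both inequalities are stronger than those of \cite{spiro}. Our proofs do not need $k$ to be fixed, and they give the order of the deficit in the following uniform sense.

\begin{thm}\label{T-Unif}
For $k\ge2$ and $n\ge3(k+2)^2$,
\[
\frac{n^2}{1600k^4}\le\frac{n^2}4-\sat_g(\cC_{2k+1};n)\le\frac{16n^2}{k^4}.
\]
\end{thm}

For smaller $n$ the deficit is bounded by an absolute constant, as follows from Proposition~\ref{P-Max} below.

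Spiro \cite[Conjecture 7.1]{spiro} conjectured that Mini can save a positive proportion of the edges for every $k\ge 1$. This was known for $k=1$ by \cite{horn} and for $k\ge4$ by \eqref{E-Spiro}, and Theorem~\ref{T-Main} supplies the two missing cases.

\begin{cor}
For every $k\ge1$ there is a constant $c_k>0$ such that $\sat_g(\cC_{2k+1};n)\le(\frac14-c_k)n^2+o(n^2)$.
\end{cor}

We do not determine the leading constant of the deficit. As $k\to\infty$, the two bounds of Theorem~\ref{T-Main} remain a factor of $\frac94$ apart. We return to this in Section~\ref{S-Con}.

Both of our strategies build on \cite{spiro}. As in that paper, Max keeps the graph bipartite by keeping every vertex close to the first edge, and Mini grows many paths in phases until she obtains either an unbalanced bipartition or many odd cycles. The main new point on Max's side is that he deliberately lets the two parts drift apart, and spends the moves this frees on shortening the longest paths. On Mini's side we replace the disjoint paths of \cite{spiro} by a condition on distances, which a single edge can damage only slightly, and we finish with a stability argument that works for all $k\ge2$.

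\textbf{Notation}. Throughout, $uv$ is the first edge played and $G^\infty$ is the final graph. We write $e(G)$ for the number of edges of $G$ and $d(x,y)$ for the distance from $x$ to $y$. Quantities that change during the game refer to the current graph unless we say otherwise. We often use that a graph is $\cC_{2k+1}$-free if and only if it has no closed walk of odd length at most $2k+1$.

\textbf{Organization}. Section~\ref{S-Low} gives a strategy for Max and Section~\ref{S-Up} gives a strategy for Mini. Each section ends by deducing the corresponding halves of Theorems~\ref{T-Main} and~\ref{T-Unif}. Section~\ref{S-Con} discusses what remains open.

\section{The Lower Bound of Theorem~\ref{T-Main}}\label{S-Low}

Max's strategy works for a somewhat larger class of families.

\begin{prop}\label{P-Max}
Let $k\ge3$ and let $\cC\supseteq\cC_{2k+1}$ be a family of non-bipartite graphs. Let $r$ be a positive integer with
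\[
n<\tfrac23(k-2)(2k-3)\,r.
\]
Then Max can play the $\cC$-saturation game so that $G^\infty$ is a complete bipartite graph whose parts differ in size by at most $r+1$.
\end{prop}

The idea is as follows. Max tolerates a difference of up to $r$ between the parts. Mini can increase the maximum distance from $uv$ only when Max has to spend his move enforcing this limit. Since paths alternate between the parts, she must keep driving the difference from $r$ to $-r$ and back, and each crossing hands Max $2r$ free moves. Each of these moves wastes a number of vertices proportional to the current distance, so Mini needs order $rk^2$ vertices to reach distance $k+1$.

\subsection{The Strategy}\leavevmode

In this section a \emph{round} is a move of Mini followed by Max's reply. The component containing $uv$ will always be bipartite. We call its parts $U\ni u$ and $V\ni v$, and we set $D=|U|-|V|$. The \emph{depth} of a vertex of this component is its distance from $\{u,v\}$. Depths never increase during the game. We call the graph \emph{good} if the following hold.
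\begin{itemize}
\item[(1*)] It is bipartite and has exactly one non-trivial component.
\item[(2*)] Every vertex of this component has depth at most $k$.
\item[(3*)] Either $|D|\le r$, or $|D|=r+1$ and there are no isolated vertices.
\end{itemize}
The graph consisting of the single edge $uv$ is good.

In a good graph, two vertices of the same part are at an even distance which is at most $2k+1$, and hence at most $2k$. Joining them is therefore illegal. So Mini has three kinds of moves: an \emph{internal} move joins $U$ to $V$, an \emph{outside} move joins two isolated vertices, and a \emph{pendant} move joins an isolated vertex to $U\cup V$.

\begin{strat}\label{SS-Max}
After Mini's move, Max follows the first of these rules that applies.
\begin{itemize}
\item[(a)] If Mini played an outside move $xy$, he plays $xu$.
\item[(b)] If $|D|=r+1$ and there is an isolated vertex, he joins that vertex to $u$ or $v$ so that it enters the smaller part. We say that Max \emph{balances}.
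\item[(c)] If the maximum depth $d$ is at least $3$, he picks a vertex $y_d$ of depth $d$, choosing the vertex that Mini has just added if it qualifies. He takes a path $y_0y_1\cdots y_d$ in which each $y_s$ has depth $s$, sets $m=\ceil{2d/3}$, and joins $y_m$ to whichever of $u,v$ lies in the other part. We call this move a \emph{shortcut}.
\item[(d)] Otherwise he adds a missing edge between $U$ and $V$. If there is none, he joins an isolated vertex to $u$ or $v$ so that it enters a smallest part.
\end{itemize}
\end{strat}

All of these moves keep the graph bipartite, so they are legal. In (c) the edge is new because $m\ge2$. If (d) is reached and neither of its options is available, then the graph is complete bipartite and the game is over.

We record two facts about depths. After a shortcut,
\begin{equation}\label{E-Short}
y_s\text{ has depth at most }|s-m|+1\quad\text{for }0\le s\le d,
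\end{equation}
and in particular $y_d$ has depth at most $\floor{d/3}+1<d$. Also, vertices added by Max or by an outside move have depth at most $2$, so
\begin{equation}\label{E-Born}
\text{a vertex that ever has depth at least $3$ was added by a pendant move of Mini.}
\end{equation}

Call a round \emph{critical} if Mini adds a vertex of depth $k+1$ and Max balances.

\begin{lem}\label{L-Good}
A completed round that starts with a good graph and is not critical ends with a good graph.
\end{lem}
\begin{proof}
Condition (1*) is immediate. For (3*), Mini's move changes $D$ by at most $1$, and rule (b) restores $|D|=r$ whenever this is needed. Rules (a) and (c) do not change $D$. If rule (d) adds a vertex, then $|D|\le r$ beforehand, and so $|D|\le\max\{1,r-1\}\le r$ afterwards.

Condition (2*) can only fail if Mini adds a vertex of depth $k+1$. This vertex is then the only one of that depth. Since the round is not critical, Max plays a shortcut to it, and \eqref{E-Short} restores (2*).
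\end{proof}

\subsection{There Are No Critical Rounds}\leavevmode

\begin{proof}[Proof of Proposition~\ref{P-Max}]
Max follows Strategy~\ref{SS-Max}. If no round is critical, then by Lemma~\ref{L-Good} the graph stays bipartite with $|D|\le r+1$. A saturated bipartite graph is complete bipartite, because every member of $\cC$ is non-bipartite, so we are done.

Suppose then that $\tau_{k+1}$ is the first critical round. Every round up to and including $\tau_{k+1}$ starts with a good graph that has an isolated vertex, and hence starts with $|D|\le r$. Let $S_{k+1}\in\{U,V\}$ be the part that Mini adds to in round $\tau_{k+1}$. For $i=k,k-1,\ldots,3$, let $S_i$ be the part opposite to $S_{i+1}$.

\begin{claim}\label{Cl-Chain}
There are rounds $\tau_3<\tau_4<\cdots<\tau_{k+1}$ with the following properties.
\begin{itemize}
\item[(i)] For $3\le i\le k+1$, in round $\tau_i$ Mini adds a vertex of depth at least $i$ to $S_i$, and Max balances.
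\item[(ii)] For $3\le i\le k$, the part $S_i$ has a vertex of depth at least $i$ at the start of every round $\tau$ with $\tau_i<\tau\le\tau_{i+1}$.
\end{itemize}
\end{claim}
\begin{proof}
Round $\tau_{k+1}$ satisfies (i). Suppose that $\tau_{i+1}$ satisfies (i), where $3\le i\le k$. The neighbor of the vertex that Mini adds in that round lies in $S_i$ and has depth at least $i$. Let $\tau_i$ be the last round before $\tau_{i+1}$ that starts with no vertex of depth at least $i$ in $S_i$. It exists because the first round is such a round, and (ii) holds by this choice.

At the end of round $\tau_i$, some $x\in S_i$ has depth at least $i$. Since depths never increase, $x$ was added in this round, and by \eqref{E-Born} it was added by Mini's pendant move. Suppose that Max did not balance, so that he played a shortcut. At the start of the round, every vertex of $S_i$ had depth at most $i-1$. Every vertex of the other part has a neighbor in $S_i$, and so had depth at most $i$. Thus after Mini's move $x$ had maximum depth, and this depth was at most $i+1$. Rule (c) therefore chose $y_d=x$, and by \eqref{E-Short} the depth of $x$ fell to at most $\floor{(i+1)/3}+1<i$. This contradiction proves (i).
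\end{proof}

For $3\le i\le k$, we say that a shortcut has \emph{level $i$} if it is played strictly between rounds $\tau_i$ and $\tau_{i+1}$. By (i), every shortcut played between rounds $\tau_3$ and $\tau_{k+1}$ has a level.

\begin{claim}\label{Cl-Many}
For $3\le i\le k$ there are at least $2r$ shortcuts of level $i$, and each of them has $d\ge i$.
\end{claim}
\begin{proof}
Consider a round strictly between $\tau_i$ and $\tau_{i+1}$. By (ii) it ends with a vertex of depth at least $i$, and by \eqref{E-Born} this vertex was already present after Mini's move. So Max does not use rule (d) in this round, and if he plays a shortcut then $d\ge i$. A round in which he uses (a) or (b) leaves $D$ unchanged, and a round with a shortcut changes $D$ by at most $1$.

By (i), the part $S_i$ is larger than $S_{i+1}$ by $r$ at the end of round $\tau_i$, and it is smaller by $r$ at the start of round $\tau_{i+1}$. Hence there are at least $2r$ shortcuts in between.
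\end{proof}

Let $\sigma$ be a shortcut of level $i$, with $d$, $m$ and $y_0\cdots y_d$ as in rule (c). Put $g=\floor{i/3}+1$ and
\[
Q_\sigma=\{y_s:\ s>g,\ |s-m|\le g-1\}.
\]
All of these vertices exist, since $m+g-1\le\ceil{2d/3}+\floor{d/3}=d$.

\begin{claim}\label{Cl-Q}
The sets $Q_\sigma$ are pairwise disjoint, and $|Q_\sigma|\ge\frac23i-1$ if $\sigma$ has level $i$.
\end{claim}
\begin{proof}
The vertices of $Q_\sigma$ have depth greater than $g$ just before $\sigma$. By \eqref{E-Short}, they have depth at most $g$ at all later times. A later shortcut $\sigma'$ has parameter $g'\ge g$, and the vertices of $Q_{\sigma'}$ have depth greater than $g'$ just before $\sigma'$. Thus $Q_\sigma\cap Q_{\sigma'}=\emptyset$.

The index $s$ runs from $\max\{g+1,m-g+1\}$ to $m+g-1$, so $|Q_\sigma|=\min\{m-1,2g-1\}$. Both terms are at least $\frac23i-1$.
\end{proof}

Let $Q$ be the union of the sets $Q_\sigma$, and let $K$ be the number of shortcuts that have a level. We now use Max's replies to find almost $|Q|$ further vertices.

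Each $x\in Q$ has depth at least $3$ at some time between rounds $\tau_3$ and $\tau_{k+1}$. So $x$ was added, at depth at least $3$, by a pendant move in a round before $\tau_{k+1}$. In that round Max balanced or played a shortcut. Let $x^*$ be the vertex that he joined to $u$ or $v$. A vertex acquires depth $1$ only once, so the map $x\mapsto x^*$ is injective. If $x^*\in Q$, then $x^*$ had depth at least $3$ at some time after round $\tau_3$. The move that gave it depth $1$ was then a shortcut played between rounds $\tau_3$ and $\tau_{k+1}$. Hence at most $K$ of the vertices $x^*$ lie in $Q$, and Claims~\ref{Cl-Many} and~\ref{Cl-Q} give
\[
n\ge2|Q|-K=\sum_\sigma(2|Q_\sigma|-1)\ge2r\sum_{i=3}^k\left(\frac{4i}3-3\right)=\frac23(k-2)(2k-3)\,r.
\]
This contradicts the choice of $r$.
\end{proof}

\begin{proof}[Proof of the lower bounds on $\sat_g$ in Theorems~\ref{T-Main} and~\ref{T-Unif}]
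For $k\ge3$, apply Proposition~\ref{P-Max} with $r=\ceil{3n/(4(k-2)^2)}$. This gives
\[
\frac{n^2}4-\sat_g(\cC_{2k+1};n)\le\frac{(r+1)^2}4\le\frac14\left(\frac{3n}{4(k-2)^2}+2\right)^2,
\]
which proves the bound of Theorem~\ref{T-Main}. If $n\ge3(k+2)^2$, then since $k-2\ge k/3$, the term in parentheses is at most $(\frac{27}4+\frac23)n/k^2\le8n/k^2$. This proves the bound of Theorem~\ref{T-Unif} for $k\ge3$, and for $k=2$ that bound is trivial.
\end{proof}

\section{The Upper Bound of Theorem~\ref{T-Main}}\label{S-Up}

\begin{prop}\label{P-Mini}
Let $k\ge2$, $r\ge1$ and $n\ge(2r+1)(k+2)^2$ be integers. Then Mini can play the $\cC_{2k+1}$-saturation game so that $e(G^\infty)\le\frac14(n^2-r^2)$.
\end{prop}

We fix such $k,r,n$ for the rest of the section, and we note that $n>32r$. Let $W_j$ be the set of vertices that are joined to $v$ by a walk of length exactly $j$. These sets only grow during the game, and $W_j\subseteq W_{j+2}$ because $v$ has a neighbor. In a $\cC_{2k+1}$-free graph,
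\begin{equation}\label{E-Walk}
W_a\cap W_b=\emptyset\quad\text{whenever $a+b$ is odd and at most $2k+1$.}
\end{equation}

\subsection{Dense Graphs}\leavevmode

We first identify two features that a final graph with too many edges cannot have. The proof uses the standard device of deleting vertices of low degree. It also uses the theorem of Andr\'asfai, Erd\H{o}s, and S\'os \cite{aes} that every triangle-free graph on $m$ vertices with minimum degree greater than $\frac25m$ is bipartite.

\begin{lem}\label{L-Dense}
Let $G$ be a $\cC_{2k+1}$-free graph on $n$ vertices with $e(G)>\frac14(n^2-r^2)$, in which $v$ has degree at least $2r$. Then the following hold for $1\le j\le k+1$.
\begin{itemize}
\item[(a)] Some independent set of size greater than $\frac12(n-r)$ is disjoint from $W_j$.
\item[(b)] Every matching inside $W_j$ has fewer than $\frac14r$ edges.
\end{itemize}
\end{lem}
\begin{proof}
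For a triangle-free graph $H$ on $m$ vertices, let $f(H)=\frac14m^2-e(H)$. This is non-negative by Mantel's theorem, and $f(G)<\frac14r^2$. A vertex of degree less than $\frac12m-r$ has degree at most $\frac12m-r-\frac12$, so deleting it decreases $f$ by more than $r$. Starting from $G$, delete such vertices one at a time for as long as possible. Let $H$ be the resulting graph, with $m=n-z$ vertices. Then
\[
0\le f(H)<\tfrac14r^2-zr,
\]
so $z<\frac14r$ and $m>10r$. The minimum degree of $H$ is at least $\frac12m-r>\frac25m$, so $H$ is bipartite by \cite{aes}.

Let $X,Y$ be the parts of $H$, and let $b=\big||X|-|Y|\big|$. Since $f(H)\ge\frac14b^2$, we have $b^2<r^2-4zr\le(r-2z)^2$, and so $b<r-2z$. It follows that
\[
|X|,|Y|\ge\tfrac12(n-z-b)>\tfrac12(n-r).
\]
Moreover, each vertex of $H$ has at most $\frac12(m+b)-(\frac12m-r)<\frac32r$ non-neighbors in the opposite part. As $|X|>3r$, any two vertices of $Y$ have a common neighbor in $X$.

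Suppose that $v$ had neighbors $x\in X$ and $y\in Y$. Take a neighbor $y'\in Y$ of $x$ and a common neighbor $x'\in X$ of $y'$ and $y$. Then $vxy'x'yv$ is a closed walk of length $5$, which is impossible. So we may assume that all neighbors of $v$ in $H$ lie in $X$. There are at least $2r-z>\frac32r$ of them, so every vertex of $Y$ is adjacent to one of them. Thus $Y\subseteq W_2$, and consequently $X\subseteq W_3$.

If $j$ is odd, then $j+2\le k+3\le2k+1$, and $W_j\cap Y=\emptyset$ by \eqref{E-Walk}. If $j$ is even, then $j+3$ is odd and at most $k+4\le2k+2$, and $W_j\cap X=\emptyset$ by \eqref{E-Walk}. This proves (a). In either case $W_j\cap V(H)$ is independent, so every edge inside $W_j$ has an end among the $z$ deleted vertices. This proves (b).
\end{proof}

\subsection{Tokens}\leavevmode

Mini keeps track of her paths by placing \emph{tokens} on their ends. Each token $a$ has a \emph{height} $h(a)\ge0$ and sits on a vertex of $W_{h(a)}$. We measure distances from a token by using its vertex. A collection of tokens is \emph{spread} if
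\[
d(a,b)\ge h(a)+h(b)\quad\text{for all distinct tokens $a,b$.}
\]
In particular, any number of tokens of height $0$ on $v$ form a spread collection.

Let $x$ be a vertex outside the component of $v$. To \emph{advance} a token to $x$, Mini joins the vertex of the token to $x$, moves the token to $x$, and increases its height by $1$. This move creates no cycle, so it is legal. It increases the distance from this token to every other token by exactly $1$, so a spread collection stays spread.

The next lemma says that one edge costs Mini at most one token.

\begin{lem}\label{L-Token}
Suppose that the tokens are spread and one edge is added to the graph. Then there is a set of at most one token whose removal leaves a spread collection. No removal is needed unless both ends of the edge were in the component of $v$.
\end{lem}
\begin{proof}
If an end of the edge lies outside the component of $v$, then no distance between tokens changes. Otherwise, measure all distances in the old graph. Choose a token $a^*$ and an end $p$ of the new edge that minimize $d(a^*,p)-h(a^*)$, let $q$ be the other end, and remove $a^*$.

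Consider a path that uses the new edge and joins two distinct remaining tokens. Name these tokens so that the path runs from $a$ to $p$ and then from $q$ to $b$. By the choice of $a^*$ and $p$, its length is greater than
\begin{align*}
d(a,p)+d(q,b)&\ge d(a,p)+d(p,a^*)-h(a^*)+h(b)\\
&\ge d(a,a^*)-h(a^*)+h(b)\ge h(a)+h(b).\qedhere
\end{align*}
\end{proof}

\subsection{The Phases}\leavevmode

For $0\le j\le k+1$, let
\[
m_j=(k+2-j)(2r+1).
\]
Mini answers the first move $uv$ by joining $v$ to a new vertex $u'$, and she places $m_0$ tokens of height $0$ on $v$. From now on a \emph{round} is a move of Max followed by Mini's reply. The rounds are grouped into Phases $1,\ldots,k+1$. Phase $j$ starts with $m_{j-1}$ tokens, all of height $j-1$, and throughout this phase Mini maintains the following between rounds.
\begin{itemize}
\item[(1-$j$)] The non-isolated vertices are partitioned into sets $I\subseteq W_j$ and $J\subseteq W_{j+1}$.
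\item[(2-$j$)] The tokens are spread, and each has height $j-1$ or $j$.
\end{itemize}
Phase $1$ starts with $I=\{u,u'\}$ and $J=\{v\}$. In this section we write $D=|I|-|J|$. The replies below are adapted from those of \cite[Section 4]{spiro}.

\begin{strat}\label{SS-Mini}
In Phase $j$, Mini replies as follows. To \emph{extend} means to advance a token of height $j-1$ to an isolated vertex and to put this vertex in $I$.
\begin{itemize}
\item[(a)] If Max joins two isolated vertices $x,y$, she advances a token of height $j-1$ to $x$. She puts $x$ in $I$ and $y$ in $J$.
\item[(b)] If Max joins an isolated vertex $x$ to a vertex of $I$, she puts $x$ in $J$ and extends.
\item[(c)] If Max joins an isolated vertex $x$ to a vertex $w\in J$, she puts $x$ in $I$. If $w\in W_{j-1}$, she extends. Otherwise she takes a walk $ww'w''\cdots v$ of length $j+1$ in the graph before Max's move, and she plays $xw''$.
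\item[(d)] If Max joins two non-isolated vertices, she removes at most one token as in Lemma~\ref{L-Token}, and then she extends.
\end{itemize}
If $D>r$ at the end of the round, the phases stop and we say that the game has \emph{tilted in Phase $j$}. Otherwise, if there are $m_j$ tokens of height $j$, then Phase $j$ is \emph{complete} and Mini removes all other tokens. If moreover $j\le k$, she exchanges the names $I$ and $J$ and starts Phase $j+1$.
\end{strat}

\begin{lem}\label{L-Phases}
Mini can follow Strategy~\ref{SS-Mini}, maintaining \textup{(1-$j$)} and \textup{(2-$j$)} in Phase $j$, until either the game tilts or Phase $k+1$ is complete.
\end{lem}
\begin{proof}
We first check that the two conditions are maintained. Except in the second case of (c), this follows from the definitions and Lemma~\ref{L-Token}. In that case $w''\in W_{j-1}$, so $w''\ne w$ and Mini's move puts $x$ in $W_j$. Both neighbors of $x$ are adjacent to $w'$. Replacing $x$ by $w'$ thus turns any walk in the new graph into a walk of the same length in the graph at the start of the round. Hence the move is legal and changes no distance between tokens. When Phase $j$ is complete we have $I\subseteq W_j\subseteq W_{j+2}$ and $J\subseteq W_{j+1}$, so the conditions for Phase $j+1$ hold after the exchange of names.

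It remains to check that Mini never runs out of tokens or of isolated vertices. The rounds of Phase $j$ are of two kinds.
\begin{itemize}
\item A round of type (a) or (b) uses two isolated vertices, leaves $D$ unchanged, and adds one token of height $j$.
\item A round of type (c) or (d) uses one or two isolated vertices and increases $D$ by the same amount. It changes the number of tokens of height $j$ by $0$ or $+1$.
\end{itemize}
Thus $D$ never decreases within a phase. By induction, every round starts with $|D|\le r$. So before any given round, $D$ has increased by at most $2r$ in the current phase.

Consequently, when Mini needs a token in Phase $j$, at most $2r+1$ tokens have been removed in this phase, counting the current round. At most $m_j-1$ tokens have height $j$. The number of tokens of height $j-1$ is therefore at least $m_{j-1}-(2r+1)-(m_j-1)=1$.

Finally, Phase $j$ has at most $m_j$ rounds of type (a) or (b). Its other rounds use at most $2r$ isolated vertices, apart from at most $2$ more in a round in which the game tilts. Including the three initial vertices, the number of vertices needed is at most
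\[
5+\sum_{j=1}^{k+1}(2m_j+2r)=5+(2r+1)(k+1)(k+2)+2r(k+1)<(2r+1)(k+2)^2\le n.
\]
So an isolated vertex is always available. In particular, the game cannot end during the phases.
\end{proof}

If Phase $1$ is complete, then its $m_1$ tokens sit on distinct neighbors of $v$. Hence
\begin{equation}\label{E-Deg}
v\text{ has degree greater than $2r$ once Phase 1 is complete.}
\end{equation}

\subsection{Endgame}\leavevmode

\begin{lem}\label{L-Tilt}
If the game tilts, then Mini can play so that $e(G^\infty)\le\frac14(n^2-r^2)$.
\end{lem}
\begin{proof}
Suppose that the game tilts in Phase $j$. Fix the sets $I,J$ as they are at this moment, so that $|I|\ge|J|+r+1$, and let $R$ be the set of vertices that are isolated at this moment. One of $u,v$ lies in $W_{j-1}$. For as long as there are isolated vertices, Mini joins one of them to this vertex, and afterwards she plays arbitrarily.

Suppose that she adds $\mu$ vertices in this way. They all lie in $W_j$, so in $G^\infty$ we have
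\[
|W_j|\ge|I|+\mu\ge|J|+\mu+r+1.
\]
After the game tilts, Max makes at most $\mu+1$ moves while an isolated vertex is present. Since $G^\infty$ has no isolated vertex, every vertex of $R$ is either one of Mini's $\mu$ vertices or an end of one of these edges of Max.

We claim that $v$ has degree at least $2r$ in $G^\infty$. For $j\ge2$ this is \eqref{E-Deg}. For $j=1$ we have $n\le|I|+|J|+\mu+2(\mu+1)\le3(|I|+\mu)$, so $v$ has degree $|W_1|\ge n/3\ge2r$.

Now let $A$ be any independent set of $G^\infty$ that is disjoint from $W_j$. It avoids $I$ and Mini's $\mu$ vertices, and it contains at most one end of each edge of Max. Therefore $|A|\le|J|+\mu+1\le|W_j|-r$. Since $|A|+|W_j|\le n$, we get $|A|\le\frac12(n-r)$. The result now follows from Lemma~\ref{L-Dense}(a).
\end{proof}

\begin{lem}\label{L-Complete}
If Phase $k+1$ is complete, then Mini can play so that $e(G^\infty)\le\frac14(n^2-r^2)$.
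\end{lem}
\begin{proof}
Mini has $2r+1$ tokens on vertices of $W_{k+1}$, and they are at pairwise distance at least $2k+2$. In each round that starts with at least three tokens, she first removes at most one token as in Lemma~\ref{L-Token}. She then joins the vertices of two remaining tokens and removes both tokens. Afterwards she plays arbitrarily.

Every cycle through such an edge has length at least $2k+3$, so the move is legal. The other tokens stay spread, since each of them is at distance at least $2k+2$ from both ends of the new edge. In this way Mini builds a matching inside $W_{k+1}$ with at least $\floor{(2r+1)/3}\ge\frac14r$ edges. The result follows from \eqref{E-Deg} and Lemma~\ref{L-Dense}(b).
\end{proof}

Proposition~\ref{P-Mini} follows from Lemmas~\ref{L-Phases}, \ref{L-Tilt} and~\ref{L-Complete}.

\begin{proof}[Proof of the upper bounds on $\sat_g$ in Theorems~\ref{T-Main} and~\ref{T-Unif}]
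If $n<3(k+2)^2$, then the bound of Theorem~\ref{T-Main} follows from Mantel's theorem. Otherwise let $r\ge1$ be the largest integer with $(2r+1)(k+2)^2\le n$. By Proposition~\ref{P-Mini},
\[
\frac{n^2}4-\sat_g(\cC_{2k+1};n)\ge\frac{r^2}4\ge\frac14\left(\frac n{2(k+2)^2}-\frac32\right)^2,
\]
which gives Theorem~\ref{T-Main}. We also have $n<(2r+3)(k+2)^2\le20rk^2$, so $\frac14r^2\ge n^2/(1600k^4)$. This gives Theorem~\ref{T-Unif}.
\end{proof}

\section{Concluding Remarks}\label{S-Con}

Our results also hold when Mini moves first. In Section~\ref{S-Low}, Max answers her first edge $uv$ with rule (d) of Strategy~\ref{SS-Max}. In Section~\ref{S-Up}, Mini plays $uv$ and starts Phase $1$ with $I=\{u\}$ and $J=\{v\}$. Nothing else changes.

The main problem that we leave open is the leading constant. Theorem~\ref{T-Main} shows that for large $k$, and $n$ large in terms of $k$, the deficit lies between $(\frac1{16}-o(1))n^2/k^4$ and $(\frac9{64}+o(1))n^2/k^4$. The gap has a single source. In Claim~\ref{Cl-Q} a shortcut of level $i$ accounts for about $\frac23i$ vertices, and if it could account for about $i$ vertices, then the two bounds would meet. We give up the third of the path nearest to $uv$ because many deep vertices might share it, and we were not able to show that Mini gains nothing from such sharing.

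\begin{quest}
Is it true that
\[
\sat_g(\cC_{2k+1};n)=\left(\frac14-\frac{1+o(1)}{16k^4}\right)n^2
\]
when $k\to\infty$ and $n$ is sufficiently large in terms of $k$?
\end{quest}

Spiro \cite[Conjecture 7.2]{spiro} also conjectured that $\sat_g(\cC_{2k-1};n)\le\sat_g(\cC_{2k+1};n)$ for all $k\ge2$ and large $n$. This remains open. The bounds \eqref{E-Spiro} compare the parameters $k$ and $k'$ only when $k'$ is at least of order $k^2$, and Theorem~\ref{T-Main} reduces this to a constant ratio.

\begin{cor}
If $k\ge2$ and $k'\ge\frac54k+5$, then $\sat_g(\cC_{2k+1};n)<\sat_g(\cC_{2k'+1};n)$ for all sufficiently large $n$.
\end{cor}
\begin{proof}
We have $k'-2>\frac54(k+2)$ and $(\frac54)^4>\frac94$. Hence $\frac9{64(k'-2)^4}<\frac1{16(k+2)^4}$, and Theorem~\ref{T-Main} applies.
\end{proof}

\end{document}
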